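\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\Eb{\mathbb{E}}
\def\Nb{\mathbb{N}}
\def\Pb{\mathbb{P}}
\def\Qb{\mathbb{Q}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Mc{\mathcal{M}}
\def\Vc{\mathcal{V}}
\def\Xc{\mathcal{X}}
\def\Zc{\mathcal{Z}}
\def\Et{\mathbf{E}}
\def\Pt{\mathbf{P}}
\def\dd{\mathrm{d}}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{The two-dimensional continuum random field Ising model:\\ a short proof of convergence and singularity}
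\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowditch and Sun proved that the critical planar Ising model in a suitably vanishing random field has a scaling limit driven by white noise, and that the limiting law of the magnetisation is almost surely singular with respect to the pure one. We give a short proof of both statements under the same hypotheses, assuming no earlier result on the disordered model. The limit is obtained as the conditional law of the pure field given a noisy observation of it. Convergence then follows from one second moment computation, and singularity from a variance bound given by the FKG inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

An i.i.d.\ external field is a relevant perturbation of the critical Ising model in the plane. On a lattice of mesh $a$, a field of strength $a^{7/8}$ already has a macroscopic effect. Caravenna, Sun and Zygouras \cite{CSZ} showed that at this strength the partition function has a random limit. Bowditch and Sun \cite{BS} extended the convergence to the quenched law of the magnetisation field. They also showed that its limit is singular with respect to the law of the pure field of Camia, Garban and Newman \cite{CGN}. The purpose of this paper is to give a simpler proof of these two theorems of \cite{BS}. We begin with the setting, for which we keep the notation of that paper.

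\paragraph*{The pure Ising model}
Fix a bounded, simply connected domain $\Omega\subset\Rb^2$ whose boundary is piecewise $C^1$, and put $\Omega_a:=\Omega\cap a\Zb^2$ for $a\in(0,1]$. The probability measure $\Pt^a_\Omega$ gives $\sigma\in\{\pm1\}^{\Omega_a}$ a weight proportional to $\exp(\beta_c\sum_{x\sim y}\sigma_x\sigma_y)$. Here $\beta_c=\frac12\log(1+\sqrt2)$, the sum runs over the edges of $a\Zb^2$ that meet $\Omega_a$, and all spins outside $\Omega_a$ equal $+1$. The corresponding expectation is $\Et^a_\Omega$.

\paragraph*{The random field Ising model}
Under $\Pb$, let $(\omega_x)_{x\in\Zb^2}$ be i.i.d.\ with mean $0$, variance $1$ and finite exponential moments, and set $\omega^a_x:=\omega_{x/a}$. Let $\lambda,h\in C^1(\Omega)$, by which we mean that they and their first derivatives are continuous and bounded. The disordered measure is
\begin{equation}\label{e:Gibbs}
\Pt^{\omega,a}_{\Omega;\lambda,h}(\sigma):=\frac1{Z^{\omega,a}_{\Omega;\lambda,h}}
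\exp\Big(\sum_{x\in\Omega_a}\big(a^{7/8}\lambda(x)\omega^a_x+a^{15/8}h(x)\big)\sigma_x\Big)\Pt^a_\Omega(\sigma).
\end{equation}
Its normalising constant is rescaled to $\widetilde Z^{\omega,a}_{\Omega;\lambda,h}:=\theta_aZ^{\omega,a}_{\Omega;\lambda,h}$, with $\theta_a:=\exp(-\frac12a^{-1/4}\|\lambda\|^2)$. Throughout, $\|\cdot\|$ is the norm of $L^2(\Omega)$ or $L^2(\Omega^k)$, and $\langle\cdot,\cdot\rangle$ is the inner product or the pairing of a distribution with a test function.

\paragraph*{Magnetisation field}
The \emph{cell} of $x\in\Omega_a$ is $S_a(x):=\Omega\cap(x+(-\frac a2,\frac a2)^2)$. The spins and the disorder are encoded by the functions
\[
\Phi^a:=a^{-1/8}\sum_{x\in\Omega_a}\sigma_x\ind_{S_a(x)},\qquad
W^{\omega,a}:=a^{-1}\sum_{x\in\Omega_a}\omega^a_x\ind_{S_a(x)}.
\]
We view them in the local Besov--H\"older spaces $\Cc^\alpha_{loc}(\Omega)$ of \cite{FM}. Let $\mu^a_\Omega$ and $\mu^{\omega,a}_{\Omega;\lambda,h}$ be the laws of $\Phi^a$ under $\Pt^a_\Omega$ and $\Pt^{\omega,a}_{\Omega;\lambda,h}$, and let $\mu_\Omega$ be the weak limit of $\mu^a_\Omega$.

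\paragraph*{Statement}
The following are Theorems 1.1 and 1.2 of \cite{BS}.

\begin{thm}\label{t:conv}
Suppose that $\lambda,h\in C^1(\Omega)$, $\inf\lambda>0$, $\alpha<-1/8$ and $\alpha'<-1$. Let $W$ be a white noise, and let $\Zc^W_{\Omega;\lambda,h}$ be the Wiener chaos series \eqref{e:chaos}. There is a random probability measure $\mu^W_{\Omega;\lambda,h}$, which like $\Zc^W_{\Omega;\lambda,h}$ is a measurable function of $W$, such that
\[
\big(W^{\omega,a},\widetilde Z^{\omega,a}_{\Omega;\lambda,h},\mu^{\omega,a}_{\Omega;\lambda,h}\big)\Rightarrow\big(W,\Zc^W_{\Omega;\lambda,h},\mu^W_{\Omega;\lambda,h}\big)\qquad\text{as }a\downarrow0.
\]
The convergence is in law in $\Cc^{\alpha'}_{loc}(\Omega)\times\Rb\times\Mc_1(\Cc^\alpha_{loc}(\Omega))$, where $\Mc_1$ denotes the probability measures with the weak topology.
\end{thm}

\begin{thm}\label{t:sing}
Under the same hypotheses, $\mu^W_{\Omega;\lambda,h}$ and $\mu_\Omega$ are almost surely mutually singular, while $\Eb\mu^W_{\Omega;\lambda,h}\ll\mu_\Omega$.
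\end{thm}

\paragraph*{Discussion}
The proof of Theorem \ref{t:conv} in \cite{BS} expands partition functions with complex fields into polynomial chaos, truncates and linearises the expansions, and applies a multivariate Lindeberg principle. It also needs tightness of the random measures, and positivity of the limiting partition function, which comes from concentration of measure. Theorem \ref{t:sing} is proved there by fractional moment estimates for lattice approximations of conditioned Radon--Nikodym derivatives. We know of no other proof of these theorems. Later work in this direction concerns other spin values \cite{LMS}, heavy-tailed disorder \cite{Go} and interfaces \cite{HPX}.

We replace all of these steps by the following three.
\begin{enumerate}
\item Sample $\Phi$ from $\mu_\Omega$, and observe $\lambda\Phi$ plus an independent white noise. For $h=0$, the continuum partition function is the density of the observation, and the continuum Gibbs measure is the conditional law of $\Phi$. Positivity is a zero--one law, and a general $h$ is a deterministic shift of the noise.
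\item Keep only $n$ modes of $\lambda\Phi^a$ in the Gibbs weight. The resulting measure converges by the ordinary central limit theorem. The mean square error is a two-replica expectation, which is small because the two-point function converges in $L^2$. The law of $\omega$ enters this estimate only through $\log\Eb e^{t\omega_0}=t^2/2+O(|t|^3)$. Since the limit has already been constructed, tightness of the random measures need not be checked.
\item Given the first step, singularity follows once we know that $\Phi$ has infinite total variation. The mean of its variation at scale $\varepsilon$ is at least of order $\varepsilon^{-1/8}$, and the FKG inequality shows that the variance stays bounded.
\end{enumerate}

Each step draws on earlier ideas. The first is Shamov's description \cite{Sh} of Kahane's multiplicative chaos \cite{Ka} as a randomised shift, and the zero--one law is classical in that theory. This description was applied to continuum polymers by Clark \cite{Cl} and by Quastel, Ram\'irez and Vir\'ag \cite{QRV}. We use the martingale in the form given in \cite{QRV}, which is the closest work in method and treats Gaussian disorder. The second step follows the scheme by which asymptotically Gaussian fields from random matrix theory are shown to yield multiplicative chaos \cite{We,LOS}; see also \cite{Be}. In the third step, the statistic that separates the measures is a continuum version of the one in \cite[Section 5.3]{BS}, and the variance bound is an instance of Newman's covariance inequality \cite{Ne}. Roughness of the full-plane field with positive probability was shown in \cite[Theorem 1.3]{FM}. Finally, the correlation bounds behind Lemma \ref{l:corr} are those of \cite[Lemmas 8.1 and 8.3]{CSZ} (see also \cite{JSW}), and we prove them in full.

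\paragraph*{Organisation}
Section \ref{s:pre} lists the results that we quote and records some elementary estimates. Sections \ref{s:lim}, \ref{s:conv} and \ref{s:sing} carry out the three steps above. Appendix \ref{s:corr} proves the correlation bounds.

\section{Preliminaries}\label{s:pre}

We abbreviate $\mu^a:=\mu^a_\Omega$, $\mu:=\mu_\Omega$, $\Xc:=\Cc^\alpha_{loc}(\Omega)$ and $\Xc':=\Cc^{\alpha'}_{loc}(\Omega)$, and we set
\[
\Psi:=\lambda\Phi^a,\qquad g:=h/\lambda\in C^1(\Omega).
\]
A prime on $\Phi^a$ or $\Psi$ marks an independent copy, and $\Et$ is the expectation over both copies under $\Pt^a_\Omega$. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on $a$. Since $\partial\Omega$ has finite length, its $r$-neighbourhood has area $O(r)$ as $r\downarrow0$.

\paragraph*{Besov--H\"older spaces}
The spaces $\Xc$ and $\Xc'$ are Polish spaces of distributions on $\Omega$, and pairing with a function in $C_c^\infty(\Omega)$ is continuous on each of them \cite[Section 2]{FM}. We use two further facts.
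\begin{itemize}
\item[(B1)] $\mu^a\to\mu$ weakly on $\Xc$ (\cite[Theorem 1.3]{CGN} and \cite[Theorem 1.2]{FM}).
\item[(B2)] If random functions $u_a\in L^2(\Omega)$ satisfy $\Eb|\langle u_a,\varphi\rangle|^p\le C_p\|\varphi\|^p$ for all $p\ge2$ and $\varphi\in L^2(\Omega)$, then they are tight in $\Xc'$. This is \cite[Theorem 1.1]{FM} with $d=2$, $\beta=-1$ and $p$ large, applied to $u_a$ extended by zero.
\end{itemize}
Let $\Mc(\Xc)$ be the space of finite measures on $\Xc$, and write $M(F):=\int F\,\dd M$. As on any separable metric space, there are continuous functions $F_i:\Xc\to[-1,1]$ such that
\begin{equation}\label{e:rho}
\rho(M,M'):=\sum_{i\ge1}2^{-i}\min\{1,|M(F_i)-M'(F_i)|\}
\end{equation}
is a separable metric for the weak topology of $\Mc(\Xc)$; see \cite[Section II.6]{Pa}.

\paragraph*{Spin correlations}
Besides the Markov property and the FKG and Griffiths inequalities \cite[Chapter 3]{FV}, we quote the following results on the pure model.
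\begin{itemize}
\item[(S1)] There are a constant $\mathsf C$ and symmetric functions $\phi^+_\Omega$ such that
$a^{-k/8}\Et[\sigma_{x_1}\cdots\sigma_{x_k}]\to\mathsf C^k\phi^+_\Omega(y_1,\dots,y_k)$
whenever the sites $x_i\in\Omega_a$ converge to distinct points $y_i\in\Omega$ \cite[Theorem 1.2]{CHI}.
\item[(S2)] The central spin of $\{-n,\dots,n\}^2$ with $+$ boundary condition has mean at most $Cn^{-1/8}$. This follows from (S1) for a square and $k=1$.
\item[(S3)] $\Et[\sigma_x\sigma_{x'}]\ge c(1+|x-x'|/a)^{-1/4}$ for $x,x'\in\Omega_a$. This is the classical full-plane bound (see \cite{DHN}) combined with Griffiths' inequality.
\end{itemize}
Define functions on $\Omega^k$ by
\[
K^a_k(y):=\Et\big[\Psi(y_1)\cdots\Psi(y_k)\big],\qquad K_k(y):=\mathsf C^k\phi^+_\Omega(y)\prod_{i=1}^k\lambda(y_i),
\]
with $K_0^a=K_0=1$. The next lemma is deduced from (S1) and (S2) in Appendix \ref{s:corr}.

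\begin{lem}\label{l:corr}
\textup{(i)} For all $k$ we have $\|K^a_k\|^2\le C^k(k!)^{1/4}$, and $K^a_k\to K_k$ in $L^2(\Omega^k)$ as $a\downarrow0$.

\textup{(ii)} If $B\subset\Omega$ is an open square of side $\varepsilon$ parallel to the axes and $|f|\le\ind_B$, then $\Et[\langle\Phi^a,f\rangle^4]\le C\varepsilon^{15/2}$.
\end{lem}

For $f\in L^2(\Omega)$ and an orthogonal projection $P$ of $L^2(\Omega)$, we have
\begin{equation}\label{e:mom}
\Et\big[\langle f,\Psi\rangle^k\big]=\langle f^{\otimes k},K^a_k\rangle,\qquad
\Et\big[\langle P\Psi,\Psi'\rangle^k\big]=\langle P^{\otimes k}K_k^a,K_k^a\rangle=\|P^{\otimes k}K^a_k\|^2.
\end{equation}
Summing the exponential series and using Lemma \ref{l:corr}(i), we get for every $t>0$
\begin{equation}\label{e:exp}
\sup_{a,\ \|f\|\le t}\Et\big[e^{\langle f,\Psi\rangle}\big]<\infty,\qquad
\sup_{a,\ P}\Et\big[e^{t\langle P\Psi,\Psi'\rangle}\big]<\infty.
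\end{equation}

\begin{rem}
The theorem of \cite{CGN} is stated for smooth boundaries, but corners cause no difficulty in (B1). The tightness in \cite{FM} holds for every open set, and Lemma \ref{l:corr}(i) with \eqref{e:mom} shows that the Laplace transform of each $\langle\Phi^a,\varphi\rangle$ converges.
\end{rem}

\paragraph*{White noise and coordinates}
Fix a non-zero $\psi\in C_c^\infty((0,1)^2)$ with $0\le\psi\le1$. For each open dyadic square $B\subset\Omega$, let $\psi_B$ be $\psi$ dilated and translated onto $B$. A function orthogonal to every $\psi_B$ vanishes at its Lebesgue points, so the linear span $\Vc$ of the functions $\psi_B/\lambda$ is dense in $L^2(\Omega)$. The Gram--Schmidt procedure gives an orthonormal basis $(e_j)_{j\ge1}$ of $L^2(\Omega)$ with linear span $\Vc$. Note that $e_j\in C^1_c(\Omega)$ and $\lambda e_j\in C_c^\infty(\Omega)$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and let $P_\infty:=I$.

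White noise is the centred Gaussian process $(W(f))_{f\in L^2(\Omega)}$ with covariance $\langle f,f'\rangle$. We identify it both with a random element of $\Xc'$ and with the sequence $(W(e_j))_j$; all three generate the same $\sigma$-field up to null sets. The law of this sequence is the standard Gaussian product measure $\gamma$ on $\Rb^\Nb$. Likewise, we identify $f\in L^2(\Omega)$ with $(\langle f,e_j\rangle)_j$, and we put $w(f):=\sum_j\langle f,e_j\rangle w_j$ for $w\in\Rb^\Nb$ and $f\in\Vc$. With $\Ec(f):=e^{W(f)-\|f\|^2/2}$, the Cameron--Martin formula reads
\begin{equation}\label{e:CM}
\Eb[Y(W+f)]=\Eb[Y(W)\Ec(f)],\qquad Y\ge0,\ f\in L^2(\Omega).
\end{equation}
In particular, the law of $W+g$ is equivalent to $\gamma$.

The continuum partition function of \cite{CSZ,BS} is
\begin{equation}\label{e:chaos}
\Zc^W_{\Omega;\lambda,h}:=\sum_{k\ge0}\frac1{k!}\int_{\Omega^k}K_k(y)\prod_{i=1}^k\big(W(\dd y_i)+g(y_i)\dd y_i\big).
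\end{equation}
Each term is defined by expanding the product into multiple Wiener integrals $I_j$. For symmetric $u\in L^2(\Omega^j)$, these satisfy $\Eb[I_j(u)^2]=j!\|u\|^2$ and $\Eb[I_j(u)\Ec(f)]=\langle u,f^{\otimes j}\rangle$ \cite{Ja}. The $k$-th term therefore has $L^2(\Pb)$ norm at most $(1+\|g\|)^k\|K_k\|/\sqrt{k!}$. By Lemma \ref{l:corr}(i), the series converges in $L^2(\Pb)$, and
\begin{equation}\label{e:G}
\Eb\big[\Zc^W_{\Omega;\lambda,h}\Ec(f)\big]=G(f+g),\qquad\text{where } G(f):=\sum_{k\ge0}\frac{\langle K_k,f^{\otimes k}\rangle}{k!}.
\end{equation}
We use \eqref{e:chaos} only to check that our limit is the one in \cite{BS}.

\paragraph*{Taylor expansions}
For a function $f$ defined pointwise on $\Omega$, let
\[
\eta(f):=a\sum_{x\in\Omega_a}f(x)\big(\omega^a_x+ag(x)\big),\qquad w^a:=(\eta(e_j))_{j\ge1}.
\]
The exponent in \eqref{e:Gibbs} is exactly $\eta(\Psi)$. The next two lemmas contain everything we need about the disorder. We call a cell \emph{full} if it is an entire square.

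\begin{lem}\label{l:lap}
Fix $A>0$. Let $f:\Omega\to\Rb$ be measurable, bounded by $Aa^{-1/8}$, and $Aa^{-1/8}$-Lipschitz on each full cell. Then, uniformly in such $f$ as $a\downarrow0$,
\[
\log\Eb\big[e^{\eta(f)}\big]=\tfrac12\|f\|^2+\langle g,f\rangle+O(a^{5/8}).
\]
\end{lem}

\begin{proof}
Apply $\log\Eb e^{t\omega_0}=t^2/2+O(|t|^3)$ with $t=af(x)=O(a^{7/8})$ at each of the $O(a^{-2})$ sites. The left side becomes $a^2\sum_xq(x)+O(a^{5/8})$, where $q:=f^2/2+gf$. The function $q$ is $O(a^{-1/4})$, and it oscillates by $O(a^{3/4})$ on each full cell. There are $O(a^{-1})$ other cells, and the full cells cover $\Omega$ up to area $O(a)$. Hence $a^2\sum_xq(x)=\int_\Omega q+O(a^{3/4})$.
\end{proof}

\begin{lem}\label{l:clt}
As $a\downarrow0$, $(W^{\omega,a},w^a)\Rightarrow(W,W+g)$ in $\Xc'\times\Rb^\Nb$.
\end{lem}

\begin{proof}
For $\varphi\in L^2(\Omega)$ and $f\in\Vc$,
\[
\langle W^{\omega,a},\varphi\rangle+w^a(f)=\sum_xc_x\omega^a_x+a^2\sum_xf(x)g(x),\qquad c_x:=a^{-1}\int_{S_a(x)}\varphi+af(x).
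\]
If $f=0$ then $\sum c_x^2\le\|\varphi\|^2$, so $W^{\omega,a}$ is tight by the Marcinkiewicz--Zygmund inequality and (B2). If $\varphi\in C_c^\infty(\Omega)$, then $\max|c_x|\to0$ and $\sum c_x^2\to\|\varphi+f\|^2$. By the central limit theorem, the displayed variable then converges in law to $W(\varphi+f)+\langle g,f\rangle$. This gives tightness of $w^a$ and identifies every joint limit.
\end{proof}

\section{Construction of the limit}\label{s:lim}

For $\Phi\in\Xc$, let $\xi=\xi(\Phi)\in\Rb^\Nb$ be the sequence $\xi_j:=\langle\Phi,\lambda e_j\rangle$ of coordinates of $\lambda\Phi$. It depends continuously on $\Phi$. Define
\begin{equation}\label{e:Q}
\Qb:=\text{the law of }(w+\xi(\Phi),\Phi)\text{ when }(w,\Phi)\text{ has law }\gamma\otimes\mu,
\end{equation}
and, for $n\in\Nb$,
\begin{equation}\label{e:L}
L_n(w,\Phi):=\exp\sum_{j\le n}\Big(w_j\xi_j-\frac{\xi_j^2}2\Big)=\exp\sum_{j\le n}\frac{w_j^2-(w_j-\xi_j)^2}2.
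\end{equation}

\begin{prp}\label{p:lim}
There are a function $z\in L^2(\gamma)$ and a probability kernel $w\mapsto\nu^w\in\Mc_1(\Xc)$ such that
\begin{equation}\label{e:dis}
\Qb(\dd w,\dd\Phi)=z(w)\gamma(\dd w)\,\nu^w(\dd\Phi).
\end{equation}
For $\gamma$-a.e.\ $w$, we have $z(w)>0$ and $L_n(w,\cdot)\mu\to z(w)\nu^w$ in $\Mc(\Xc)$.
\end{prp}

\begin{proof}
Let $\Fc_n:=\sigma(w_1,\dots,w_n)$, and let $\pi$ be the first marginal of $\Qb$. On the $\sigma$-field generated by $\Fc_n$ and $\Phi$, the density of $\Qb$ with respect to $\gamma\otimes\mu$ is $L_n$. Thus $z_n(w):=\int L_n(w,\cdot)\,\dd\mu$ is the density of $\pi$ with respect to $\gamma$ on $\Fc_n$, and $(z_n)$ is a martingale. By (B1) and Fatou's lemma for weak convergence,
\[
\int z_n^2\,\dd\gamma=\iint e^{\sum_{j\le n}\xi_j(\Phi)\xi_j(\Phi')}\mu(\dd\Phi)\mu(\dd\Phi')\le\liminf_{a\downarrow0}\Et\big[e^{\langle P_n\Psi,\Psi'\rangle}\big].
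\]
This is bounded in $n$ by \eqref{e:exp}. Hence $z_n$ converges in $L^2(\gamma)$ to some $z$, and $\pi=z\gamma$. Taking for $\nu^w$ the conditional law of $\Phi$ given $w$ under $\Qb$ gives \eqref{e:dis}.

For bounded measurable $F$, our two descriptions of $\Qb$ show that $\int FL_n(w,\cdot)\,\dd\mu$ is the conditional expectation of $z(w)\nu^w(F)$ given $\Fc_n$ under $\gamma$. It therefore converges to $z(w)\nu^w(F)$ for $\gamma$-a.e.\ $w$. Applying this to the functions $F_i$ in \eqref{e:rho} gives the convergence in $\Mc(\Xc)$.

It remains to prove positivity. Let $\pi_n$ be the law of $w+(0,\dots,0,\xi_{n+1},\xi_{n+2},\dots)$ under $\gamma\otimes\mu$. For fixed $\Phi$, shifting finitely many independent Gaussian coordinates does not change the null sets, so $\pi_n$ is equivalent to $\pi$. Also, $\pi_n$ is the product of the standard Gaussian law on $\Rb^n$ with a law on the remaining coordinates, so $\dd\pi_n/\dd\gamma$ does not depend on $w_1,\dots,w_n$. Up to a null set, $\{z>0\}$ equals $\{\dd\pi_n/\dd\gamma>0\}$, and so it is independent of $\Fc_n$ under $\gamma$. As $n$ is arbitrary, its probability is $0$ or $1$. Since $\int z\,\dd\gamma=1$, it is $1$.
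\end{proof}

We can now define the continuum measure:
\begin{equation}\label{e:def}
\mu^W_{\Omega;\lambda,h}:=\nu^{W+g}.
\end{equation}
By \eqref{e:CM}, any statement that holds for $\gamma$-a.e.\ $w$ holds almost surely at $w=W+g$. In particular, \eqref{e:def} does not depend on the version of the kernel.

\begin{lem}\label{l:id}
Almost surely, $z(W+g)=\Zc^W_{\Omega;\lambda,h}$.
\end{lem}

\begin{proof}
For $f\in\Vc$ we have
\[
\Eb[z(W)\Ec(f)]=\int e^{\langle\Phi,\lambda f\rangle}\mu(\dd\Phi)=\lim_{a\downarrow0}\Et\big[e^{\langle f,\Psi\rangle}\big]=G(f).
\]
The first equality holds by \eqref{e:Q} and \eqref{e:dis}, the second by (B1) and the uniform integrability given by \eqref{e:exp}, and the third by \eqref{e:mom} and Lemma \ref{l:corr}(i). The two ends are continuous in $f\in L^2(\Omega)$, so they agree for all such $f$. Two applications of \eqref{e:CM} now give
\[
\Eb[z(W+g)\Ec(f)]=\Eb[z(W+g+f)]=G(f+g).
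\]
Compare this with \eqref{e:G}. By uniqueness of Laplace transforms on $\Rb^n$, the two random variables in the lemma have the same conditional expectation given $W(e_1),\dots,W(e_n)$, for every $n$. They are therefore equal.
\end{proof}

\section{Convergence}\label{s:conv}

\subsection{Proof of Theorem \ref{t:conv}}

For $n\in\Nb\cup\{\infty\}$, define a random measure $M^a_n\in\Mc(\Xc)$ by
\[
M^a_n(F):=\Et\Big[F(\Phi^a)\exp\big(\eta(P_n\Psi)-\tfrac12\|P_n\Psi\|^2\big)\Big].
\]
For finite $n$ we have $P_n\Psi=\sum_{j\le n}\xi_j(\Phi^a)e_j$. For $n=\infty$, the quantity $\|\Psi\|^2=a^{-1/4}(\|\lambda\|^2+O(a))$ does not depend on the spins. Hence
\begin{equation}\label{e:two}
M^a_n=L_n(w^a,\cdot)\mu^a\quad(n<\infty),\qquad
\widetilde Z^{\omega,a}_{\Omega;\lambda,h}\,\mu^{\omega,a}_{\Omega;\lambda,h}=\kappa_aM^a_\infty,
\end{equation}
where $\kappa_a:=\theta_ae^{\|\Psi\|^2/2}$ is deterministic and tends to $1$. The following estimate, proved in the next subsection, compares the two measures.

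\begin{lem}\label{l:L2}
For every measurable $F:\Xc\to[-1,1]$,
\[
\lim_{n\to\infty}\limsup_{a\downarrow0}\Eb\big[(M^a_\infty(F)-M^a_n(F))^2\big]=0.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Fix $n<\infty$. By the second expression in \eqref{e:L}, $w\mapsto L_n(w,\cdot)$ is a continuous map into the bounded continuous functions on $\Xc$ with the supremum norm. So $(w,M)\mapsto L_n(w,\cdot)M$ is continuous from $\Rb^\Nb\times\Mc(\Xc)$ to $\Mc(\Xc)$. Lemma \ref{l:clt}, (B1) and \eqref{e:two} then give
\[
(W^{\omega,a},M^a_n)\Rightarrow\big(W,L_n(W+g,\cdot)\mu\big)\qquad\text{as }a\downarrow0.
\]
As $n\to\infty$, the right side converges almost surely to $(W,z(W+g)\nu^{W+g})$, by Proposition \ref{p:lim}. Moreover, $\lim_n\limsup_a\Eb[\rho(M^a_\infty,M^a_n)]=0$ by Lemma \ref{l:L2} and \eqref{e:rho}. These three facts allow the two limits to be exchanged \cite[Theorem 3.2]{Bi}, so
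\[
(W^{\omega,a},\kappa_aM^a_\infty)\Rightarrow\big(W,z(W+g)\nu^{W+g}\big).
\]
The map $M\mapsto(M(1),M/M(1))$ is continuous at every non-zero measure, and $z(W+g)>0$ almost surely. Applying this map and using \eqref{e:two}, \eqref{e:def} and Lemma \ref{l:id} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{l:L2}}

\begin{proof}[Proof of Lemma \ref{l:L2}]
Fix $n<\infty$ and let $p,q\in\{n,\infty\}$. Since $|\xi_j(\Phi^a)|\le\|\Psi\|\le Ca^{-1/8}$ and $e_j\in C_c^1(\Omega)$, Lemma \ref{l:lap} applies to $f=P_p\Psi+P_q\Psi'$, with a constant $A$ that depends on $n$ but not on $a$ or the spins. Averaging over the disorder first, we obtain
\begin{equation}\label{e:rep}
\Eb\big[M^a_p(F)M^a_q(F)\big]=\Et\Big[F(\Phi^a)F(\Phi^{a\prime})\,e^{R_{pq}+O_n(a^{5/8})}\Big],
\end{equation}
where the error is uniform in the spins and
\[
R_{pq}:=\langle P_{\min(p,q)}\Psi,\Psi'\rangle+\langle P_pg,\Psi\rangle+\langle P_qg,\Psi'\rangle.
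\]
Write $R:=R_{\infty\infty}$. By \eqref{e:exp} and H\"older's inequality, $\Et[e^{2R_{pq}}]\le C$ with $C$ independent of $n$. By \eqref{e:mom} with $k=2$,
\[
\Et\big[(R_{pq}-R)^2\big]^{1/2}\le\delta^a_n:=\|(I-P_n)^{\otimes2}K^a_2\|+2\|K^a_2\|^{1/2}\|(I-P_n)g\|.
\]
Since $|e^r-e^s|\le|r-s|(e^r+e^s)$, the Cauchy--Schwarz inequality gives $\Et|e^{R_{pq}}-e^R|\le C\delta^a_n$. For each of the four choices of $(p,q)$, the quantity \eqref{e:rep} is thus within $C\delta^a_n+O_n(a^{5/8})$ of the same number $\Et[F(\Phi^a)F(\Phi^{a\prime})e^R]$. This number cancels when the square is expanded, which leaves
\[
\Eb\big[(M^a_\infty(F)-M^a_n(F))^2\big]\le C\delta^a_n+O_n(a^{5/8}).
\]
Finally, $\lim_n\lim_a\delta^a_n=0$, because $K^a_2\to K_2$ in $L^2(\Omega^2)$ and $P_n\to I$ strongly.
\end{proof}

\section{Singularity}\label{s:sing}

\subsection{Proof of Theorem \ref{t:sing}}

Fix an open dyadic square $D\subset\Omega$. For large $m$, let $\Bc_m$ be the set of its dyadic subsquares of side $2^{-m}$, and define
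\[
\Sigma_m(\Phi):=\sum_{B\in\Bc_m}|\langle\Phi,\psi_B\rangle|.
\]
We need one property of the pure field, which we prove in the next subsection.

\begin{lem}\label{l:rough}
For $\mu$-a.e.\ $\Phi$, we have $\liminf_{m\to\infty}2^{-m/8}\Sigma_m(\Phi)>0$.
\end{lem}

\begin{proof}[Proof of absolute continuity in Theorem \ref{t:sing}]
The second marginal of $\Qb$ is $\mu$, so $\mu(U)=\int z(w)\nu^w(U)\gamma(\dd w)$ for every Borel set $U\subset\Xc$. Since $z>0$, we have $\mu(U)=0$ if and only if $\nu^w(U)=0$ for $\gamma$-a.e.\ $w$. By \eqref{e:CM}, this holds if and only if $\Eb[\nu^{W+g}(U)]=0$. Thus $\Eb\mu^W_{\Omega;\lambda,h}$ is in fact equivalent to $\mu$.
\end{proof}

\begin{proof}[Proof of singularity in Theorem \ref{t:sing}]
We test the noise against the local signs of the field. Let
\[
T_m(w,\Phi):=\sum_{B\in\Bc_m}\sgn\big(\langle\Phi,\psi_B\rangle\big)\,w(\psi_B/\lambda),\qquad
H:=\big\{(w,\Phi):2^{-m/8}T_m(w,\Phi)\to0\big\}.
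\]
The functions $\psi_B$, $B\in\Bc_m$, have disjoint supports, so the second moment of $T_m$ under $\gamma\otimes\mu$ is at most $\|1/\lambda\|^2$. Hence $\sum_m2^{-m/4}T_m^2$ is integrable and $(\gamma\otimes\mu)(H)=1$. On the other hand,
\[
T_m(w+\xi(\Phi),\Phi)=T_m(w,\Phi)+\Sigma_m(\Phi),
\]
so $\Qb(H)=0$ by \eqref{e:Q} and Lemma \ref{l:rough}.

Let $H_w:=\{\Phi:(w,\Phi)\in H\}$. By Fubini's theorem, \eqref{e:dis} and the positivity of $z$, we have $\mu(H_w)=1$ and $\nu^w(H_w)=0$ for $\gamma$-a.e.\ $w$. Taking $w=W+g$ proves the claim.
\end{proof}

\begin{rem}
The event $H_w$ depends only on the restriction of $\Phi$ to $D$. The singularity therefore holds on every non-empty open subset of $\Omega$, as was also shown in \cite{BS}.
\end{rem}

\subsection{Proof of Lemma \ref{l:rough}}

\begin{proof}[Proof of Lemma \ref{l:rough}]
Let $\varepsilon:=2^{-m}$, and take $a\le\varepsilon$ so small that the cells cover the supports of the $\psi_B$, $B\in\Bc_m$, up to a null set. Put
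\[
X_B:=\langle\Phi^a,\psi_B\rangle,\qquad X:=\sum_{B\in\Bc_m}X_B,\qquad \Sigma:=\sum_{B\in\Bc_m}|X_B|=\Sigma_m(\Phi^a).
\]
The constants below do not depend on $m$.

By (S3) we have $\Et[X_B^2]\ge c\varepsilon^{-1/4}(\int\psi_B)^2\ge c\varepsilon^{15/4}$, and by Lemma \ref{l:corr}(ii) we have $\Et[X_B^4]\le C\varepsilon^{15/2}$. H\"older's inequality gives
\[
\Et|X_B|\ge\Et[X_B^2]^{3/2}\,\Et[X_B^4]^{-1/2}\ge c\varepsilon^{15/8}.
\]
There are $|D|\varepsilon^{-2}$ squares in $\Bc_m$, so $\Et[\Sigma]\ge2c_02^{m/8}$ for some $c_0>0$.

Each $X_B$ is an increasing function of the spins, and both maps $t\mapsto t\pm|t|$ are non-decreasing. Hence $X+\Sigma$ and $X-\Sigma$ are increasing functions of the spins, and the FKG inequality yields
\[
0\le\Cov(X+\Sigma,X-\Sigma)=\Var X-\Var\Sigma.
\]
Lemma \ref{l:corr}(ii), applied to the square $D$, shows that $\Var X\le C$. By Chebyshev's inequality,
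\[
\mu^a\big(\Sigma_m<c_02^{m/8}\big)\le C2^{-m/4}.
\]
This event is open in $\Xc$, so by (B1) the same bound holds for $\mu$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\appendix
\section{Bounds on the spin correlations}\label{s:corr}

\begin{proof}[Proof of Lemma \ref{l:corr}]
In this proof, distances are measured in the supremum norm. For distinct $y_1,\dots,y_k\in\Omega$, let $d_i$ be the distance from $y_i$ to $\partial\Omega\cup\{y_j:j\ne i\}$. We show that
\begin{equation}\label{e:ons}
\Big|\Et\prod_{i=1}^k\Phi^a(y_i)\Big|\le C^k\prod_{i=1}^kd_i^{-1/8}
\qquad\text{and}\qquad
\int_{\Omega^k}\prod_{i=1}^kd_i^{-1/4}\,\dd y\le C^k(k!)^{1/4}.
\end{equation}

For the first bound we may assume that each $y_i$ lies in a cell $S_a(x_i)$, as otherwise the product vanishes. If $d_i<8a$, we simply use $|\Phi^a(y_i)|=a^{-1/8}\le Cd_i^{-1/8}$. For every other $i$, let $\Lambda_i:=x_i+a\{-n_i,\dots,n_i\}^2$, where $n_i:=\lfloor d_i/(4a)\rfloor\ge d_i/(8a)$. This box and its outer boundary lie in the open ball of radius $d_i/2$ about $y_i$. These balls are disjoint subsets of $\Omega$, and the $i$-th contains no $x_j$ with $j\ne i$. Condition on all spins outside the boxes. The central spins $\sigma_{x_i}$ of the boxes are then independent. By monotonicity in the boundary condition, spin-flip symmetry and (S2), each has conditional mean at most $Cn_i^{-1/8}\le C(a/d_i)^{1/8}$ in absolute value. This proves the first bound.

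For the second, let $d_i^-$ and $d_i^+$ be the distances from $y_i$ to $\partial\Omega\cup\{y_j:j<i\}$ and to $\partial\Omega\cup\{y_j:j>i\}$. Both are at most the diameter of $\Omega$, so $d_i=\min(d_i^-,d_i^+)\ge c\,d_i^-d_i^+$. By the Cauchy--Schwarz inequality and the symmetry that reverses the order of the points,
\[
\int_{\Omega^k}\prod_id_i^{-1/4}\,\dd y\le C^k\int_{\Omega^k}\prod_i(d_i^-)^{-1/2}\,\dd y.
\]
For any $r>0$,
\[
(d_i^-)^{-1/2}\le\dist(y_i,\partial\Omega)^{-1/2}+r^{-1/2}+\sum_{j<i}|y_i-y_j|^{-1/2}\ind_{\{|y_i-y_j|<r\}}.
\]
The first term is integrable, by the bound on the area of neighbourhoods of $\partial\Omega$. The integral over $y_i$ is therefore at most $C(1+r^{-1/2}+ir^{3/2})$, whatever the values of $y_1,\dots,y_{i-1}$. With $r=i^{-1/2}$ this is at most $Ci^{1/4}$. Integrating over $y_k,y_{k-1},\dots,y_1$ in turn proves the second bound.

The inequality in (i) follows from \eqref{e:ons}, since $\lambda$ is bounded. By (S1), $K^a_k\to K_k$ almost everywhere along any sequence $a\downarrow0$, and \eqref{e:ons} gives convergence in $L^2$ by domination.

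For (ii), note that for $y\in B^4$ the distances $d_i$ can only decrease if $\partial\Omega$ is replaced by $\partial B$ in their definition. We use the first bound in \eqref{e:ons} with these smaller distances and rescale $B$ to the unit square, which gives
\[
\Et[\langle\Phi^a,f\rangle^4]\le C\varepsilon^{8-1/2}\int_{((0,1)^2)^4}\prod_{i=1}^4d_i^{-1/8}\,\dd y.
\]
Here the $d_i$ refer to the unit square. The integral is finite by the second bound in \eqref{e:ons} for that domain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} \textbf{22} (2017).

\bibitem{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{BS} A.~Bowditch and R.~Sun. The two-dimensional continuum random field Ising model. \emph{Ann. Probab.} \textbf{50} (2022). arXiv:2008.12158.

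\bibitem{CGN} F.~Camia, C.~Garban and C.~M.~Newman. Planar Ising magnetization field I. Uniqueness of the critical scaling limit. \emph{Ann. Probab.} \textbf{43} (2015), 528--571.

\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras. Polynomial chaos and scaling limits of disordered systems. \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 1--65.

\bibitem{CHI} D.~Chelkak, C.~Hongler and K.~Izyurov. Conformal invariance of spin correlations in the planar Ising model. \emph{Ann. of Math.} \textbf{181} (2015), 1087--1138.

\bibitem{Cl} J.~Clark. Continuum directed random polymers on disordered hierarchical diamond lattices. arXiv:1802.03834.

\bibitem{DHN} H.~Duminil-Copin, C.~Hongler and P.~Nolin. Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} \textbf{64} (2011), 1165--1198.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

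\bibitem{FM} M.~Furlan and J.-C.~Mourrat. A tightness criterion for random fields, with application to the Ising model. \emph{Electron. J. Probab.} \textbf{22} (2017). arXiv:1502.07335.

\bibitem{Go} G.~Gomez. Disordered systems and (subcritical) polynomial chaos with heavy-tail disorder. arXiv:2602.04429.

\bibitem{HPX} F.~Huang, L.~Papon and A.~Xia. Scaling limits of the single-curve interface and outermost loops in the planar random field Ising model. arXiv:2606.13147.

\bibitem{Ja} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{JSW} J.~Junnila, E.~Saksman and C.~Webb. Imaginary multiplicative chaos: moments, regularity and connections to the Ising model. arXiv:1806.02118.

\bibitem{Ka} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} \textbf{9} (1985), 105--150.

\bibitem{LOS} G.~Lambert, D.~Ostrovsky and N.~Simm. Subcritical multiplicative chaos for regularized counting statistics from random matrix theory. \emph{Comm. Math. Phys.} \textbf{360} (2018), 1--54.

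\bibitem{LMS} L.~Li, V.~Margarint and R.~Sun. Scaling limits of disorder relevant non-binary spin systems. arXiv:2410.00579.

\bibitem{Ne} C.~M.~Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} \textbf{74} (1980), 119--128.

\bibitem{Pa} K.~R.~Parthasarathy. \emph{Probability Measures on Metric Spaces}. Academic Press, 1967.

\bibitem{QRV} J.~Quastel, A.~Ram\'irez and B.~Vir\'ag. KPZ fluctuations in the planar stochastic heat equation. arXiv:2210.13607.

\bibitem{Sh} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} \textbf{270} (2016), 3224--3261.

\bibitem{We} C.~Webb. The characteristic polynomial of a random unitary matrix and Gaussian multiplicative chaos: the $L^2$-phase. \emph{Electron. J. Probab.} \textbf{20} (2015).

\end{thebibliography}

\end{document}
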